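\documentclass[10pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[linesnumbered,ruled,vlined,noend]{algorithm2e}
\usepackage{hyperref}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\RSM}{\textsf{RSM}}
\newcommand{\CRSM}{\textsf{CRITICAL-RSM}}
\newcommand{\etal}{\textit{et al}.}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\cp}{cap}
\DeclareMathOperator{\Ex}{\mathbb{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{property}{Property}

\title{The Approximation Threshold of Critical Relaxed-Stable Matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider many-to-many matching with ties and lower quotas on both sides. Nasre, Nimbhorkar and Ranjan use $O(m^2)$ proposals, where $m$ is the number of edges, to find a critical relaxed-stable matching with at least $\frac23$ of the size of every relaxed-stable matching. The factor $\frac23$ was known to be optimal under the Small Set Expansion Hypothesis or a strengthened Unique Games Conjecture.

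We obtain the same guarantee from two maximum flows and $O(m)$ further time. The deficiency of every vertex can moreover be prescribed to equal its deficiency in any given critical matching. We also prove that $\frac23$ is optimal by a reduction from ordinary Unique Games, with no expansion hypothesis. By the recently announced Unique Games Theorem, achieving any larger constant is therefore NP-hard. This holds for one-to-one instances with strict preferences and lower quotas on one side, and also for stable marriage with ties and no lower quotas. For the latter problem, the reduction determines the threshold for every tie length $L$: it is $\frac{2L-1}{3L-2}$ for two-sided ties and $1/(1+(1-\frac1L)^L)$ for one-sided ties. In particular, the $(1+1/\mathrm{e})$-approximation of Lam and Plaxton is optimal.
\end{abstract}

\section{Introduction}\label{sec:intro}

When students are assigned to courses, or doctors to hospitals, participants are often indifferent between some of their options, and some of them need a minimum number of partners. Ties make it hard to find a largest stable assignment. Minimum requirements may be incompatible with stability altogether. Relaxed stability, due to Krishnaa \etal~\cite{KLNN} and extended to the many-to-many setting by Nasre, Nimbhorkar and Ranjan~\cite{NNR}, removes the second difficulty. In this work, we determine how well the largest relaxed-stable matching can be approximated.

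Formally, an instance is a bipartite graph $G=(\cA\cup\cB,E)$ with $m$ edges and no isolated vertices. Every vertex $v$ ranks its neighbors, possibly with ties, and $u\succ_v u'$ means that $v$ strictly prefers $u$ to $u'$. It also has integer quotas $0\le q^-(v)\le q^+(v)$ with $q^+(v)\ge1$. For $M\subseteq E$, let $M(v)$ be the set of partners of $v$. We call $M$ a \emph{matching} if $|M(v)|\le q^+(v)$ for all $v$. A vertex is \emph{fully subscribed} if equality holds and \emph{under-subscribed} otherwise. It is \emph{surplus} if $|M(v)|>q^-(v)$. Its \emph{deficiency} is $\df_M(v)=\max\{0,q^-(v)-|M(v)|\}$. An instance is \emph{one-to-one} if all upper quotas equal one.

\begin{definition}[Critical Matching]
A matching $M$ is critical if it minimizes $\sum_v\df_M(v)$ over all matchings. It is feasible if this sum is zero.
\end{definition}

An edge $(a,b)\notin M$ \emph{blocks} $M$ if each endpoint is under-subscribed or strictly prefers the other to one of its partners. A matching without blocking pairs is (weakly) \emph{stable}.

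\begin{definition}[Relaxed Stability~\cite{KLNN,NNR}]
A blocking pair is justified at its endpoint $v$ if $v$ is fully subscribed and none of the partners that $v$ ranks strictly below the other endpoint is surplus. A matching is relaxed-stable (an \RSM) if each blocking pair is justified at some endpoint. A \CRSM\ is an \RSM\ that is critical.
\end{definition}

Without lower quotas, the {\CRSM}s are exactly the stable matchings. Throughout, $M_{max}$ denotes a largest \RSM, critical or not.

\medskip
\noindent\textbf{Approximating the largest \RSM:}
The main theorem of~\cite{NNR} computes a \CRSM\ of size at least $\frac23|M_{max}|$. The number of proposals per edge grows with the sum of the lower quotas, and the overall bound is $O(m^2)$. Dudycz \etal~\cite{DMM} show that $\frac23$ cannot be improved for stable marriage with ties, assuming the Small Set Expansion Hypothesis or a strengthening of the Unique Games Conjecture. From Khot's original conjecture~\cite{Khot}, the known bound is only $\frac34$~\cite{Yanagisawa}. Thus the recent proof of that conjecture by OpenAI~\cite{UGT} leaves the threshold between $\frac23$ and $\frac34$.

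\medskip
\noindent\textbf{Our contribution:}
We strengthen the theorem of~\cite{NNR} and close this gap. The first result improves the running time and controls the deficiency of each vertex.

\begin{theorem}\label{thm:algo}
In every many-to-many instance with ties and lower quotas on both sides, a \CRSM\ $M$ with $|M|\ge\frac23|M_{max}|$ can be computed using two maximum flows and $O(m)$ further time, and hence in time $m^{1+o(1)}$. Given any critical matching $K$, such an $M$ that also satisfies $\df_M(v)=\df_K(v)$ for every vertex $v$ can be computed in time $O(m)$.
\end{theorem}

So relaxed stability and the size guarantee place no restriction on how the unavoidable deficiency is shared among the vertices. Note also that when $q^-=q^+$, merely finding a critical matching is a bipartite flow problem of the kind solved by our two flow computations.

The second result shows that the factor is optimal, even in very restricted instances.

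\begin{theorem}\label{thm:hard}
Consider any of the following classes of one-to-one instances, where $L\ge2$ is a fixed integer.
\begin{enumerate}[label=(\alph*)]
\item All preferences are strict, only vertices of $\cB$ have positive lower quotas, and a feasible matching exists. Let $\rho=\frac23$.
\item There are no lower quotas, and ties have length at most $L$. Let $\rho=\frac{2L-1}{3L-2}$.
\item There are no lower quotas, and ties have length at most $L$ and occur only in the lists of $\cA$. Let $\rho=1/(1+(1-\frac1L)^L)$.
\end{enumerate}
For every constant $\rho'>\rho$, it is NP-hard to find an \RSM\ whose size is at least $\rho'$ times that of a largest \CRSM.
\end{theorem}

We prove Theorem~\ref{thm:hard} by a reduction from Unique Games. The NP-hardness of that problem (Theorem~\ref{thm:ug} below) is taken from the preprint~\cite{UGT} as a black box and is used nowhere else. A reader who prefers not to rely on that preprint should read Theorem~\ref{thm:hard} as conditional on the ordinary Unique Games Conjecture.

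Every bound in Theorem~\ref{thm:hard} is attained by a known algorithm, and so are the limits of (b) and (c) as $L\to\infty$. Table~\ref{tab:results} lists the resulting thresholds.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|c|}
\hline
\textbf{Instances} & \textbf{Earlier hardness} & \textbf{Threshold} & \textbf{Algorithm}\\
\hline
general many-to-many & $3/4$~\cite{Yanagisawa} & $2/3$ & \cite{NNR}, Thm.~\ref{thm:algo}\\
strict, one-sided lower quotas & $19/21$~\cite{KLNN} & $2/3$ & \cite{KLNN}\\
\hline
two-sided ties & $3/4$~\cite{Yanagisawa} & $2/3$ & \cite{McDermid,Kiraly,Paluch}\\
two-sided ties, length $\le L$ & $3/4$~\cite{Yanagisawa} & $(2L-1)/(3L-2)$ & \cite{KPT}\\
one-sided ties & $4/5$~\cite{HIMY07} & $\mathrm{e}/(\mathrm{e}+1)$ & \cite{LP19}\\
one-sided ties, length $\le L$ & $4/5$~\cite{HIMY07} & $1/(1+(1-1/L)^L)$ & \cite{LP22}\\
\hline
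\end{tabular}
\caption{The second column gives earlier bounds that need at most the ordinary Unique Games Conjecture. The last four rows concern one-to-one instances without lower quotas; there the case $L=2$ was already settled.}
\label{tab:results}
\end{table}

\medskip
\noindent\textbf{Challenges in our setting:}
A known route to hardness starts from a bipartite graph and gives every vertex a private last-choice neighbor~\cite{HIMY15}. A stable matching is then large when many vertices use these private neighbors, and no edge may join two such vertices. Starting from Unique Games raises two difficulties.
\begin{enumerate}
\item The hypotheses in~\cite{DMM} ensure that any two large sets on opposite sides are joined by an edge. Unique Games gives this only for sets that occupy the same region of the constraint graph, and a matching might leave its free $\cA$-vertices and its free $\cB$-vertices in different regions. We prevent this through the preferences. Edges correspond to walks of rapidly increasing lengths, and shorter walks are preferred. Some length is rarely used by the matching. The edges of shorter length cannot separate the two sides at that scale.
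\item The gadget must encode arbitrarily many labels while its ties have length $L$. We use a covering graph of $K_{L,L}$ with one coordinate for each label. All the remaining edges are ranked strictly.
\end{enumerate}

\noindent\textbf{Related work:}
Cs\'aji~\cite{Csaji} and Cs\'aji, Kir\'aly and Yokoi~\cite{CKY} obtain the factor $\frac23$ for critical matchings in more general models, with a number of copies per edge that grows with the number of critical vertices. Our algorithm uses at most five. Three of them are Yokoi's device for ties~\cite{Yokoi}. The other two are ranked like Cs\'aji's extra copies, but exist only along precomputed matchings. The idea of starting from a feasible matching appears in~\cite{KLNN}, for strict preferences and one-sided lower quotas. The algorithms of~\cite{Csaji,NNR} also achieve a stronger form of relaxed stability defined in~\cite{Csaji}, which we do not claim for ours.

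Our reduction uses the biased long code and its analysis through Friedgut's theorem, following Dinur and Safra~\cite{DS} and Khot and Regev~\cite{KR}. Dudycz, Lewandowski and Marcinkowski~\cite{DLM} applied this code to minimum maximal matching. The ratios in (b) and (c) first arose as integrality gaps in work of Iwama, Miyazaki and Yanagisawa~\cite{IMY}, and the weights in our gadget are modeled on such gap examples.

\section{Preliminaries}\label{sec:prelim}

This section collects the tools for the reduction. We write $[R]=\{1,\dots,R\}$.

\subsection{Unique games of bounded degree}

A \emph{unique game} $\Gamma$ with label set $[R]$ is a bipartite multigraph in which every edge $e=(u,v)$, directed from left to right, carries a permutation $\pi_e$ of $[R]$. In the reverse direction it carries $\pi_e^{-1}$. A labeling $\sigma$ of the vertices \emph{satisfies} $e$ if $\pi_e(\sigma(u))=\sigma(v)$. The largest fraction of edges satisfied by a labeling is $\val(\Gamma)$.

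\begin{theorem}[Unique Games Theorem {\cite[Theorem~1.1]{UGT}}, conjectured in~\cite{Khot}]\label{thm:ug}
For all $\eta,\gamma\in(0,\frac12)$ there is an $R$ such that it is NP-hard to distinguish unique games with label set $[R]$ and value at least $1-\eta$ from those with value at most $\gamma$.
\end{theorem}

We need a degree bound that is independent of $\eta$ and $R$. The standard degree reduction by expanders (compare~\cite{MR}) provides one.

\begin{lemma}\label{lem:degree}
For every $\gamma>0$ there is a $D$ such that any unique game $\Gamma_0$ can be transformed in polynomial time into a $D$-regular unique game $\Gamma$ with the same label set and $\val(\Gamma_0)\le\val(\Gamma)\le\val(\Gamma_0)+\gamma$.
\end{lemma}

\begin{proof}
For some $d=d(\gamma)$, one can construct in polynomial time, on any number of vertices, a $d$-regular multigraph with loops whose transition matrix has norm at most $\gamma/2$ on functions of mean zero. A power of a lazy constant-degree expander will do~\cite{HLW}. For each vertex of $\Gamma_0$, place such a graph on the set of its incident edges.

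Each side of $\Gamma$ is a copy of the edge set of $\Gamma_0$. For every edge $e=(u,v)$ of $\Gamma_0$, every neighbor $e'$ of $e$ in the expander at $u$, and every neighbor $e''$ of $e$ in the expander at $v$, counted with multiplicity, join the left copy of $e'$ to the right copy of $e''$ with permutation $\pi_e$. This game is regular of degree $D=d^2$. Giving each left (right) copy the label of its left (right) endpoint shows that $\val(\Gamma)\ge\val(\Gamma_0)$.

Conversely, fix a labeling of $\Gamma$. For $e=(u,v)$, let $f(e)\in\mathbb{R}^R$ be the distribution of the left label of a random expander neighbor of $e$ at $u$. Let $\bar f(e)$ be the distribution of the left label of a random edge at $u$. Define $g(e)$ and $\bar g(e)$ in the same way at $v$, using right labels. In the norm $\|f\|=(\Ex_e\|f(e)\|_2^2)^{1/2}$, all four functions have norm at most $1$, and expansion gives $\|f-\bar f\|,\|g-\bar g\|\le\gamma/2$. By Cauchy--Schwarz, the fraction of satisfied edges is
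\[
\Ex_e\sum_{\ell}f(e)_\ell\, g(e)_{\pi_e(\ell)}\le\Ex_e\sum_{\ell}\bar f(e)_\ell\,\bar g(e)_{\pi_e(\ell)}+\gamma .
\]
Since $\bar f(e)$ depends only on $u$ and $\bar g(e)$ only on $v$, the expectation on the right is the expected value of a random labeling of $\Gamma_0$. It is at most $\val(\Gamma_0)$.
\end{proof}

\subsection{Lazy walks}

Let $\Gamma$ be a $D$-regular unique game on a vertex set $W$. There are $2D$ \emph{steps} out of each vertex: its $D$ edges, and $D$ loops that carry the identity. A \emph{$t$-walk} $\omega\colon u\to v$ is a sequence of $t$ consecutive steps from $u$ to $v$, and $\pi_\omega$ is the composition of their permutations. A \emph{random} $t$-walk starts at a uniform vertex and takes uniform steps. By regularity, each of its steps is uniformly distributed over all steps.

The transition matrix $P$ of one step is symmetric and stochastic, with eigenvalues in $[0,1]$. For functions on $W$, let $\langle f,g\rangle=\Ex_{u\in W}f(u)g(u)$.

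\begin{lemma}\label{lem:walkvalue}
For all $\sigma,\tau\colon W\to[R]$, a random $t$-walk $\omega\colon u\to v$ satisfies $\pi_\omega(\sigma(u))=\tau(v)$ with probability at most $\val(\Gamma)+2^{-t}$.
\end{lemma}

\begin{proof}
All steps are loops with probability $2^{-t}$. Otherwise, condition on the position $j$ of the first step that is not a loop. This step is a uniform edge $u\to z$ with a uniform direction, and a random $(t-j)$-walk from $z$ follows it. Choose such a walk $\omega_z\colon z\to v_z$ in advance for every $z$, and put $\tau'(z)=\pi_{\omega_z}^{-1}(\tau(v_z))$. The event now says that the edge $u\to z$ maps $\sigma(u)$ to $\tau'(z)$. For fixed $\tau'$ and a fixed direction, its probability is the value of the labeling that uses $\sigma$ on one side and $\tau'$ on the other. This is at most $\val(\Gamma)$.
\end{proof}

\begin{lemma}\label{lem:smooth}
Let $s\colon W\to[0,1]$, $t\ge1$, $r\ge0$, and $h=P^ts$. Then $\langle h,s\rangle\ge(\Ex s)^2$, and
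\[
\Ex_{u\in W}\ \max_{r\text{-walks }u\to v}|h(u)-h(v)|\le\frac{r(2D)^r}{\sqrt t}.
\]
\end{lemma}

\begin{proof}
The first inequality holds because $P^t$ is positive semidefinite and fixes the constant functions. For a uniform step $u\to v$,
\[
\Ex(h(u)-h(v))^2=2\langle s,P^{2t}(I-P)s\rangle\le2\max_{0\le\lambda\le1}\lambda^{2t}(1-\lambda)\le\frac1t .
\]
By Cauchy--Schwarz and the triangle inequality, $\Ex|h(u)-h(v)|\le r/\sqrt t$ for a random $r$-walk $u\to v$. Finally, the maximum over the $(2D)^r$ walks from $u$ is at most $(2D)^r$ times their average.
\end{proof}

\subsection{Cross-intersecting families}

Let $\mu_p$ be the distribution of a set $Z\subseteq[R]$ that contains each label independently with probability $p$. For $f\colon2^{[R]}\to\{0,1\}$, a label $\ell$ is \emph{pivotal} at $Z$ if $f(Z\cup\{\ell\})\ne f(Z\setminus\{\ell\})$. Let $\Inf^p_\ell(f)$ be the $\mu_p$-probability of this event. We use two classical results; see~\cite{DS} for both in this biased form.
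\begin{itemize}
\item \emph{The Margulis--Russo formula.} If $f$ is monotone increasing, then $\frac{d}{dp}\Ex_{\mu_p}f=\sum_\ell\Inf_\ell^p(f)$.
\item \emph{Friedgut's theorem}~\cite{Friedgut}. For all $\zeta,\nu,B>0$ there is a $C_0$, independent of $R$, with the following property. If $p\in[\zeta,1-\zeta]$ and $\sum_\ell\Inf^p_\ell(f)\le B$, then $f$ agrees with a Boolean function of at most $C_0$ labels outside a set of $\mu_p$-measure at most $\nu$.
\end{itemize}
The next lemma is a two-bias version of the decoding step in~\cite{DS,KR}.

\begin{lemma}\label{lem:decode}
For all $\zeta,\delta\in(0,\frac14)$ there is a $C\ge1$, independent of $R$, with the following property. To every $p\in[0,1-4\zeta]$ and $\cF\subseteq2^{[R]}$ with $\mu_p(\cF)\ge\delta$ one can assign a list $\Lambda(\cF,p)$ of at most $C$ labels, so that
\[
\pi(\Lambda(\cF,p))\cap\Lambda(\cF',p')\ne\emptyset
\]
whenever $p+p'\le1-4\zeta$ and $\pi$ is a permutation with $\pi(Z)\cap Z'\ne\emptyset$ for all $Z\in\cF$, $Z'\in\cF'$.
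\end{lemma}

\begin{proof}
Let $f$ be the indicator of the upward closure of $\cF$. The Margulis--Russo formula and the mean value theorem give $\bar p\in[p+\zeta,p+2\zeta]$ with $\sum_\ell\Inf_\ell^{\bar p}(f)\le1/\zeta$. Let $Z\sim\mu_{\bar p}$. By monotonicity, $\Ex f(Z)\ge\delta$.

Friedgut's theorem gives a Boolean function $g$ with $\Pr[f\ne g]\le\delta/8$ that depends on a set $J$ of at most $C_0=C_0(\zeta,\delta)$ labels; we may take $C_0\ge1$. Then $\Pr[g=1]\ge7\delta/8$, and so $\Pr[f=1\mid g=1]\ge6/7$. Hence $f$ has conditional mean at least $6/7$ for some value of $Z\cap J$. By monotonicity, $\Ex f(Z\cup J)\ge6/7$. Define
\[
\theta=\frac{\zeta^{2C_0}}{7C_0},\qquad \Lambda(\cF,p)=J\cup\{\ell:\Inf^{\bar p}_\ell(f)\ge\theta\}.
\]
This list has at most $C=C_0+1/(\zeta\theta)$ labels. We claim that every set $J'$ of at most $C_0$ labels outside the list satisfies
\begin{equation}\label{eq:restrict}
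\Ex f\big((Z\cup J)\setminus J'\big)\ge5/7 .
\end{equation}
To see this, remove the labels of $J'$ one at a time. Suppose that $J''$ has been removed and $\ell$ is next. The mean drops by at most the probability that $\ell$ is pivotal at $Z$, conditioned on $J\subseteq Z$ and $Z\cap J''=\emptyset$. The condition has probability at least $\zeta^{2C_0}$, so the drop is at most $\theta/\zeta^{2C_0}=1/(7C_0)$. This proves~\eqref{eq:restrict}.

Now take $(\cF,p)$, $(\cF',p')$ and $\pi$ as in the statement, and let $f',\bar p',J'$ be the objects defined for the second pair. After renaming labels in the first pair and its objects, we may assume that $\pi$ is the identity. Suppose that the two lists are disjoint. Since $\bar p+\bar p'\le1$, we can couple $Z\sim\mu_{\bar p}$ and $Z'\sim\mu_{\bar p'}$ so that they are always disjoint. The sets $(Z\cup J)\setminus J'$ and $(Z'\cup J')\setminus J$ are then disjoint too. By~\eqref{eq:restrict} for $f$ and for $f'$, with probability at least $3/7$ the first contains a member of $\cF$ and the second a member of $\cF'$. This contradicts the assumption that such members intersect.
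\end{proof}

\section{Exceeding the thresholds is NP-hard}\label{sec:hard}

We prove the three cases of Theorem~\ref{thm:hard} together. They differ only in a choice of weights, in the lower quotas, and in how the edges inside a gadget are ranked.

\subsection{The gadget}

In case (a), set $L=1$ and fix a rational $p\in(0,\frac12)$. Define weights $w_1,\dots,w_L$ by the table below. In every case, $p_i=1-Lw_i$ and $p=1-\sum_iw_i=\frac1L\sum_ip_i$.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c}
\text{case}&w_i&p_i&p\\\hline
\text{(a)}&1-p&p&p\\
\text{(b)}&\frac1{2L-1}&\frac{L-1}{2L-1}&\frac{L-1}{2L-1}\\
\text{(c)}&\frac1L(1-\frac1L)^{i-1}&1-(1-\frac1L)^{i-1}&(1-\frac1L)^L
\end{array}
\]
Observe that $p_i+p<1$ for all $i\in[L]$.

Let $\Omega$ be a finite set such that all $w_i|\Omega|$ are integers. Choose maps $\xi_1,\dots,\xi_L,\psi\colon\Omega\to\{0,\dots,L\}$ with
\[
|\xi_i^{-1}(j)|=|\psi^{-1}(i)|=w_i|\Omega|\qquad(i,j\in[L]).
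\]
Thus $\xi_i$ vanishes on a $p_i$ fraction of $\Omega$, and $\psi$ on a $p$ fraction. For $i,j\in[L]$, choose a permutation $\phi_{ij}$ of $\Omega$ that maps $\xi_i^{-1}(j)$ onto $\psi^{-1}(i)$. We further require that it map $\xi_i^{-1}(0)$ onto $\psi^{-1}([L]\setminus\{i\})$ in case (b), and onto $\psi^{-1}([i-1])$ in case (c). This is possible because $p_i=\sum_{i'\ne i}w_{i'}$ in case (b) and $p_i=\sum_{i'<i}w_{i'}$ in case (c).

For a label set $[R]$, the \emph{gadget} has two sides $X$ and $Y$. Each is a copy of $[L]\times\Omega^R$ and has $N=L|\Omega|^R$ vertices. The first coordinate of a vertex is its \emph{class}. For every $j\in[L]$, a \emph{local edge} joins $(i,z)\in X$ to $(j,\phi_{ij}(z))\in Y$, where $\phi_{ij}$ acts on each coordinate. So every vertex has exactly one local neighbor in each class. The \emph{signatures} of $x=(i,z)\in X$ and $y=(j,z')\in Y$ are
\[
Z(x)=\{\ell\in[R]:\xi_i(z_\ell)=0\},\qquad Z(y)=\{\ell\in[R]:\psi(z'_\ell)=0\}.
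\]

\begin{property}\label{prop:gadget}
The gadget has the following properties.
\begin{enumerate}[label=(\roman*)]
\item The signature of a uniform class-$i$ vertex of $X$ has distribution $\mu_{p_i}$. That of a uniform vertex of $Y$ has distribution $\mu_p$.
\item The local edges contain a perfect matching $H_0$. For each $\ell\in[R]$, they contain a matching $H_\ell$ that covers exactly the vertices whose signatures omit $\ell$. It leaves $pN$ vertices of $X$ uncovered.
\item In cases (b) and (c), let $x\in X$ be uncovered by $H_\ell$. Then $H_\ell$ covers every local neighbor $y$ of $x$. In case (c), the partner of $y$ has a smaller class than $x$.
\end{enumerate}
\end{property}

\begin{proof}
Part (i) holds because the coordinates of a uniform $z\in\Omega^R$ are independent. For (ii), let $H_0$ consist of the local edges within a class. Let $H_\ell$ consist of the local edges $((i,z),(j,z'))$ with $\xi_i(z_\ell)=j$. By the choice of $\phi_{ij}$, this condition is equivalent to $\psi(z'_\ell)=i$. Hence each vertex lies on exactly one edge of $H_\ell$ if its signature omits $\ell$, and on none otherwise. The count follows from (i). For (iii), let $x=(i,z)$ and $y=(j,z')$, so that $\xi_i(z_\ell)=0$. Then $\psi(z'_\ell)$ lies in $[L]\setminus\{i\}$ in case (b) and in $[i-1]$ in case (c), and it is the class of the partner of $y$.
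\end{proof}

\subsection{Construction of the instance}

\noindent\textbf{Parameters:}
Fix $\epsilon\in(0,\frac12)$ and choose constants in the following order.
\begin{enumerate}
\item Let $\delta=\epsilon^2/4$ and $\zeta=(1-p-\max_ip_i)/4$. Take $C$ from Lemma~\ref{lem:decode}.
\item Let $\gamma=\delta/(4C^2)$. Take $D$ from Lemma~\ref{lem:degree}.
\item Let $\kappa=\lceil1/\delta\rceil$. Choose integers $0=t_0<t_1<\dots<t_\kappa$ with
\begin{equation}\label{eq:scales}
2^{-t_k}\le\gamma\quad\text{and}\quad\frac{t_{k-1}(2D)^{t_{k-1}}}{\sqrt{t_k}}\le\delta\qquad(k\in[\kappa]).
\end{equation}
\item Let $\eta=\epsilon/(t_\kappa(2D)^{t_\kappa})$. Take $R$ from Theorem~\ref{thm:ug}.
\end{enumerate}
By Theorem~\ref{thm:ug} and Lemma~\ref{lem:degree}, it is NP-hard to distinguish $\val(\Gamma)\ge1-\eta$ from $\val(\Gamma)\le2\gamma$ for $D$-regular games $\Gamma$ with label set $[R]$. Given such a game on a set $W$ of $n$ vertices, we build a one-to-one instance $G$.

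\medskip
\noindent\textbf{Vertex set of $G$:}
For each $u\in W$, take a copy $(X_u,Y_u)$ of the gadget, with $X_u\subseteq\cA$ and $Y_u\subseteq\cB$. Give every $x\in X_u$ a private neighbor $\hat x\in\cB$, and every $y\in Y_u$ a private neighbor $\hat y\in\cA$. In case (a), the vertices of the sets $Y_u$ have lower quota one. All other lower quotas are zero. The copies of $H_0$ form a feasible matching.

\medskip
\noindent\textbf{Edge set of $G$:}
For $k\in[\kappa]$, we say that $x\in X_u$ and $y\in Y_v$ \emph{conflict at scale $k$} if
\[
\pi_\omega(Z(x))\cap Z(y)=\emptyset\quad\text{for some $t_k$-walk }\omega\colon u\to v .
\]
Here $u=v$ is allowed. The edges of $G$ are the private edges, the local edges, and the pairs that conflict at some scale. A pair that is both local and conflicting gives a single edge. Local edges have \emph{scale} $0$. Any other conflicting pair has as its scale the least $k$ at which it conflicts. Private edges have no scale.

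\medskip
\noindent\textbf{Preference lists:}
Orders left unspecified below are strict and arbitrary.
\begin{itemize}
\item A vertex $y\in Y_v$ ranks its edges by increasing scale, with $\hat y$ last. Its local neighbors are tied in case (b), and are ranked by increasing class in case (c).
\item In cases (b) and (c), a vertex $x\in X_u$ ranks its local neighbors first, in one tie. The other vertices that conflict with it follow, and $\hat x$ is last.
\item In case (a), a vertex $x\in X_u$ ranks the vertices that conflict with it first, then $\hat x$, and then its local neighbor if that has not yet been listed.
\end{itemize}
In every case, $x$ strictly prefers each vertex that conflicts with it to $\hat x$. The instance belongs to the required class. It is constructed in polynomial time, since $N$, $D$ and $t_\kappa$ are constants.

\subsection{Correctness of the reduction}

\begin{lemma}\label{lem:yes}
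If $\val(\Gamma)\ge1-\eta$, then $G$ has a \CRSM\ of size at least $(1+p-\epsilon)nN$.
\end{lemma}

\begin{proof}
Let $\sigma$ be an optimal labeling. Call $u\in W$ \emph{bad} if some $t_\kappa$-walk from $u$ uses an edge that $\sigma$ does not satisfy, and \emph{good} otherwise. A random $t_\kappa$-walk uses such an edge with probability at most $t_\kappa\eta$. From a bad vertex, it does so with probability at least $(2D)^{-t_\kappa}$. Hence at most $\epsilon n$ vertices are bad.

Let $M$ contain $H_{\sigma(u)}$ in the gadget of each good $u$, and $H_0$ in the gadget of each bad $u$. Match all remaining gadget vertices to their private neighbors. All $nN$ vertices of the sets $Y_u$ are matched, so $M$ is feasible and hence critical. In addition, $M$ has $pN$ edges $(x,\hat x)$ for each good $u$. This gives the size bound.

It remains to check relaxed stability. We consider the $\cA$-endpoint of a possible blocking pair. It is not a vertex $\hat y$, because $y$ is matched and ranks $\hat y$ last. Suppose that it is a vertex $x$ matched by a local edge. In cases (b) and (c), $x$ has a first-rank partner and does not block. In case (a), its partner is not surplus, so the pair is justified at $x$.

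Finally, let $x\in X_u$ be matched to $\hat x$. Then $u$ is good and $\sigma(u)\in Z(x)$. Let $y\in Y_v$ satisfy $y\succ_x\hat x$. If we are in case (b) or (c) and $(x,y)$ is local, Property~\ref{prop:gadget}(iii) shows that $y$ likes its partner at least as much as $x$. Otherwise $x$ and $y$ conflict through some walk $\omega\colon u\to v$. Since $u$ is good,
\[
\sigma(v)=\pi_\omega(\sigma(u))\in\pi_\omega(Z(x)),
\]
and so $\sigma(v)\notin Z(y)$. Thus $y$ is matched by a local edge, whether $v$ is good or bad. In case (a), this edge is the first choice of $y$. In cases (b) and (c), $y$ prefers it to the non-local edge $(x,y)$. Hence $(x,y)$ does not block $M$.
\end{proof}

\begin{lemma}\label{lem:no}
If $\val(\Gamma)\le2\gamma$, then every \RSM\ of $G$ has size at most $(1+\epsilon)nN$.
\end{lemma}

\begin{proof}
Suppose that an \RSM\ $M$ is larger. Let $S$ be the set of vertices $x$ with $(x,\hat x)\in M$, and let $s(u)=|S\cap X_u|/N$. Every other edge of $M$ meets one of the sets $Y_v$. Therefore $|M|\le nN+|S|$, and $\Ex s>\epsilon$.

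\medskip
\noindent\textbf{Some scale is rarely used.}
At most $nN$ edges of $M$ have a scale. Choose $k\in[\kappa]$ such that at most $\delta nN$ of them have scale $k$. Let $M_<$ be the set of edges of $M$ of scale less than $k$. Let $\alpha(u)$ and $\beta(u)$ be the fractions of $X_u$ and of $Y_u$ that $M_<$ leaves uncovered. Let $T$ consist of the vertices of the sets $Y_v$ that are not covered by an edge of $M$ of scale at most $k$, and let $\beta'(v)=|T\cap Y_v|/N$. Then
\begin{equation}\label{eq:densities}
\alpha\ge s,\qquad\beta\ge\beta',\qquad\Ex(\beta-\beta')\le\delta .
\end{equation}

\noindent\textbf{No $x\in S$ and $y\in T$ conflict at scale $k$.}
Otherwise $(x,y)$ is an edge of scale at most $k$, and $y\succ_x\hat x$. The vertex $y$ is unmatched, or matched to $\hat y$, or matched by an edge of larger scale. So $(x,y)$ blocks $M$. It is not justified at $x$, because $\hat x$ is surplus. It is not justified at $y$, because $y$ is either unmatched or has a worse partner, and every matched vertex of $\cA$ is surplus. This contradicts relaxed stability.

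\medskip
\noindent\textbf{Many walks lead from $S$ to $T$.}
Put $h=P^{t_k}s$, so that $0\le h\le1$. Write $u_x$ and $v_y$ for the vertices of $W$ whose gadgets contain $x$ and $y$. Counting the edges of $M_<$ from both sides gives
\[
\langle h,\alpha\rangle-\langle h,\beta\rangle=\langle h,1-\beta\rangle-\langle h,1-\alpha\rangle=\frac1{nN}\sum_{(x,y)\in M_<}\big(h(v_y)-h(u_x)\big).
\]
For each edge in this sum there is a $t_{k-1}$-walk $u_x\to v_y$, since shorter walks can be padded with loops. Each $u$ occurs as $u_x$ at most $N$ times. By Lemma~\ref{lem:smooth} and~\eqref{eq:scales}, the right-hand side is at most $\delta$. Using~\eqref{eq:densities} and the first part of Lemma~\ref{lem:smooth}, we obtain
\[
\langle h,\beta'\rangle\ge\langle h,\beta\rangle-\delta\ge\langle h,\alpha\rangle-2\delta\ge\langle h,s\rangle-2\delta\ge\epsilon^2-2\delta=2\delta .
\]
Since $P$ is symmetric, $\langle h,\beta'\rangle$ is the mean of $s(u)\beta'(v)$ over a random $t_k$-walk $u\to v$. Call such a walk \emph{heavy} if $s(u)\ge\delta$ and $\beta'(v)\ge\delta$. The product is at most $1$ on heavy walks and at most $\delta$ on the others. Thus a random $t_k$-walk is heavy with probability at least $\delta$.

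\medskip
\noindent\textbf{The heavy walks yield labelings.}
If $s(u)\ge\delta$, then $S$ contains at least a $\delta$ fraction of some class $i$ of $X_u$. Let $\cF_u$ be the family of signatures of these vertices. Property~\ref{prop:gadget}(i) gives $\mu_{p_i}(\cF_u)\ge\delta$, so $\Lambda_u=\Lambda(\cF_u,p_i)$ is defined. Likewise, if $\beta'(v)\ge\delta$, let $\cF'_v$ be the family of signatures of $T\cap Y_v$, and let $\Lambda'_v=\Lambda(\cF'_v,p)$.

Let $\omega\colon u\to v$ be heavy. Since $S$ and $T$ have no conflict at scale $k$, we have $\pi_\omega(Z)\cap Z'\ne\emptyset$ for all $Z\in\cF_u$ and $Z'\in\cF'_v$. As $p_i+p\le1-4\zeta$, Lemma~\ref{lem:decode} shows that $\pi_\omega(\Lambda_u)$ meets $\Lambda'_v$.

Choose all $\sigma(u)\in\Lambda_u$ and $\tau(v)\in\Lambda'_v$ uniformly and independently, using an arbitrary label where a list is empty or undefined. Each heavy walk satisfies $\pi_\omega(\sigma(u))=\tau(v)$ with probability at least $1/C^2$. So for some $\sigma$ and $\tau$, this equation holds on at least a $\delta/C^2=4\gamma$ fraction of all $t_k$-walks. Lemma~\ref{lem:walkvalue} bounds that fraction by $2\gamma+2^{-t_k}\le3\gamma$, a contradiction.
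\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
In cases (b) and (c), $1/(1+p)=\rho$. In case (a), $1/(1+p)$ tends to $\frac23$ as $p$ tends to $\frac12$. Given $\rho'>\rho$, we can therefore choose $\epsilon$, and also $p$ in case (a), so that $\rho'(1+p-\epsilon)>1+\epsilon$. Consider an \RSM\ of $G$ with at least $\rho'$ times the size of a largest \CRSM. By Lemma~\ref{lem:yes}, it has more than $(1+\epsilon)nN$ edges if $\val(\Gamma)\ge1-\eta$. By Lemma~\ref{lem:no}, it has at most that many if $\val(\Gamma)\le2\gamma$. Its size thus solves an NP-hard problem.
\end{proof}

\section{\CRSM\ in almost-linear time}\label{sec:algo}

We return to general many-to-many instances and prove Theorem~\ref{thm:algo}. Besides $G$, the algorithm receives two matchings $K_\cA$ and $K_\cB$. It serves the lower quotas in $\cA$ at least as well as $K_\cA$ does, and those in $\cB$ at least as well as $K_\cB$ does.

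\subsection{Algorithm}

\subsubsection{Copies of the edges}

Every edge $e$ has copies $e^1,e^2,e^3$. It also has a copy $e^0$ if $e\in K_\cB$, and a copy $e^4$ if $e\in K_\cA$. A vertex $a\in\cA$ orders the copies of its edges strictly, from best to worst, as follows:
\begin{enumerate}
\item all $0$-copies;
\item for each rank of its preference list in turn, the $1$-copies of that rank followed by the $2$-copies of that rank;
\item all $3$-copies;
\item all $4$-copies.
\end{enumerate}
The remaining comparisons are arbitrary. A vertex $b\in\cB$ uses the same rule with each index $i$ replaced by $4-i$. Among the copies of one edge, $a$ thus prefers smaller indices and $b$ prefers larger ones.

The \emph{capacity} of a copy $c$ at an endpoint $v$ is $\cp_v(c)=q^+(v)$, with two exceptions: for $e=(a,b)$,
\[
\cp_a(e^4)=q^-(a),\qquad\cp_b(e^0)=q^-(b).
\]
Along the order of any vertex, from best to worst, capacities do not increase.

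\subsubsection{Proposals}

Algorithm~\ref{algo:main} maintains a set of \emph{held} copies, at most one for each edge. We write $M$ for the set of edges that have a held copy.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{Relaxed-stable matching from $K_\cA$ and $K_\cB$}\label{algo:main}
initially no copy is proposed or held\;
\While{for some $a\in\cA$, the best unproposed copy $c$ at $a$ exists and $|M(a)|<\cp_a(c)$}{
  $a$ proposes $c$ to its other endpoint $b$\;
  $c$ becomes held, replacing the held copy of the same edge if there is one\;
  let $c'$ be the worst held copy at $b$\;
  \lIf{$|M(b)|>\cp_b(c')$}{$b$ \emph{rejects} $c'$, which ceases to be held}
}
\Return $M$\;
\end{algorithm}

We say that a copy $c$ is \emph{dominated} at an endpoint $v$ if at least $\cp_v(c)$ held copies precede $c$ in the order of $v$.

\begin{lemma}\label{lem:invariants}
Algorithm~\ref{algo:main} has the following properties.
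\begin{enumerate}[label=(\roman*)]
\item After every iteration, $|M(v)|\le\cp_v(c)$ for each held copy $c$ at each vertex $v$. In particular, $M$ is a matching.
\item At termination, each copy of each edge outside $M$ is dominated at some endpoint.
\item The algorithm can be implemented in time $O(m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{(i)} Only the proposer $a$ and the receiver $b$ can gain a copy. After $a$ proposes $c$, we have $|M(a)|\le\cp_a(c)$. The other copies held at $a$ precede $c$, so their capacities are no smaller. At $b$, a replacement keeps $|M(b)|$ unchanged and exchanges a copy for a better one, which preserves the bound. Otherwise $|M(b)|$ grows by one. If nothing is rejected, the bound holds for the worst copy, and hence for all. If $c$ is rejected, the previous state is restored. If $c'\ne c$ is rejected, then $c'$ has been exchanged for a better copy.

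\medskip
\noindent\textbf{(ii)} A copy is dominated at $b$ just after $b$ rejects it. It stays dominated. Indeed, replacements only improve held copies, and if $b$ later rejects a better copy $c'$, then it retains at least $\cp_b(c')$ copies that precede $c'$. Also, if a copy is dominated at a vertex, then so is every worse copy.

Now let $c$ be a copy of $(a,b)\notin M$. Suppose that $c$ was proposed. The last proposed copy of this edge was never replaced, so it was rejected. For $b$, that copy is at least as good as $c$. Hence $c$ is dominated at $b$. Suppose instead that $c$ was not proposed, and let $c_0$ be the best unproposed copy at $a$. At termination, $|M(a)|\ge\cp_a(c_0)\ge\cp_a(c)$, and all held copies at $a$ precede $c$. Hence $c$ is dominated at $a$.

\medskip
\noindent\textbf{(iii)} The orders are built in linear time, and there are at most $5m$ proposals. We keep the numbers $|M(v)|$, the number of held $0$-copies at each $b$, and a list of the vertices that can propose. The two tests then take constant time. To locate the copy to be rejected, $b$ keeps a pointer to the best copy it has rejected so far, initially past the end of its order. Between iterations, no copy beyond the pointer is held, since it would be dominated, contrary to (i). A new copy beyond the pointer is therefore rejected at once. For any other rejection, the pointer moves towards the front until it meets a held copy. Each pointer traverses its order at most once.
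\end{proof}

\subsection{Correctness}

From now on, $M$ is the output of Algorithm~\ref{algo:main}.

\begin{lemma}\label{lem:deficiency}
We have $\df_M(a)\le\df_{K_\cA}(a)$ for all $a\in\cA$, and $\df_M(b)\le\df_{K_\cB}(b)$ for all $b\in\cB$.
\end{lemma}

\begin{proof}
Suppose that the inequality fails at $b$. Then $|M(b)|<\min\{q^-(b),|K_\cB(b)|\}$, so there is an edge $e=(a,b)\in K_\cB\setminus M$. The copy $e^0$ is not dominated at $b$, because $|M(b)|<q^-(b)$. At $a$, only other $0$-copies can precede it, and there are $|K_\cB(a)|-1<q^+(a)$ of those. So it is not dominated at $a$ either, contradicting Lemma~\ref{lem:invariants}(ii). The argument for $\cA$ is the same, with $4$-copies.
\end{proof}

\begin{lemma}\label{lem:rsm}
The matching $M$ is an \RSM.
\end{lemma}

\begin{proof}
Let $e=(a,b)$ block $M$. By Lemma~\ref{lem:invariants}(ii), $e^2$ is dominated at an endpoint, say at $a$; the other case is symmetric. Then $a$ is fully subscribed, and all its held copies precede $e^2$. Let $b'\in M(a)$ satisfy $b\succ_ab'$. The only copy of $(a,b')$ that can precede $e^2$ is its $0$-copy. Lemma~\ref{lem:invariants}(i) then gives $|M(b')|\le q^-(b')$. Thus $e$ is justified at $a$.
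\end{proof}

The last lemma combines Yokoi's analysis of three copies~\cite{Yokoi} with the surplus argument of~\cite{NNR}.

\begin{lemma}\label{lem:size}
If $M$ is critical, then $|M|\ge\frac23|M_{max}|$.
\end{lemma}

\begin{proof}
At every vertex, form as many disjoint pairs as possible consisting of an edge of $M\setminus M_{max}$ and an edge of $M_{max}\setminus M$. Following the pairs splits $M\oplus M_{max}$ into alternating trails, some of them closed. Consider a trail on which $M_{max}$ has more edges than $M$. It has $j$ edges of $M$ and $j+1$ edges of $M_{max}$ for some $j$. Each of its ends $v$ satisfies $|M_{max}(v)|>|M(v)|$, and so is under-subscribed in $M$. It suffices to show that $j\ge2$. Lemma~\ref{lem:rsm} excludes $j=0$.

Suppose that $j=1$. The trail consists of $g=(a',b)$, $e=(a,b)$ and $f=(a,b')$, where $e\in M\setminus M_{max}$ and $f,g\in M_{max}\setminus M$. Let $e^i$ be the held copy of $e$. As $b'$ is under-subscribed, $f^1$ is dominated at $a$, so $e^i$ precedes $f^1$ at $a$. Likewise, $e^i$ precedes $g^3$ at $b$. The first fact gives $i\le2$ and the second gives $i\ge2$. With $i=2$, they give $b\succ_ab'$ and $a\succ_ba'$. Hence $e$ blocks $M_{max}$.

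Replacing $e$ by $f$ and $g$ in $M$ yields a matching in which $a'$ and $b'$ gain a partner and no vertex has fewer partners. Since $M$ is critical, $\df_M(a')=\df_M(b')=0$. Both vertices have more partners in $M_{max}$ than in $M$, so both are surplus in $M_{max}$. Therefore $e$ is justified at neither endpoint, contradicting the relaxed stability of $M_{max}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algo}]
If a critical matching $K$ is given, take $K_\cA=K_\cB=K$. Lemma~\ref{lem:deficiency} gives $\df_M(v)\le\df_K(v)$ for all $v$. Since $K$ is critical, equality holds everywhere and $M$ is critical.

Otherwise, let $K_\cA$ be a largest edge set with degree at most $q^-(a)$ at each $a\in\cA$ and at most $q^+(b)$ at each $b\in\cB$. Any matching $M'$ contains such a set of size $\sum_a\min\{q^-(a),|M'(a)|\}$. Hence $K_\cA$ minimizes the total deficiency of $\cA$. Define $K_\cB$ symmetrically. Each is found by one maximum flow, with capacities truncated at the vertex degrees, in deterministic time $m^{1+o(1)}$~\cite{Flow}. By Lemma~\ref{lem:deficiency}, $M$ minimizes the total deficiency on both sides and is critical.

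In either situation, Lemmas~\ref{lem:invariants}(iii), \ref{lem:rsm} and~\ref{lem:size} give the remaining assertions.
\end{proof}

\section{Conclusion}

We showed that any critical matching can be turned in linear time into a relaxed-stable one with the same deficiencies and at least $\frac23$ of the size of every relaxed-stable matching. Given the Unique Games Theorem, no polynomial-time algorithm attains a larger constant unless $\mathrm{P}=\mathrm{NP}$. Either ties alone or one-sided lower quotas alone force this bound. The same reduction shows that the known algorithms for stable marriage with one-sided or two-sided ties are optimal for every tie length.

Our soundness proof relies on the vertices of $\cB$ preferring edges of smaller scale. It therefore does not remove the stronger hypotheses from the factor-two hardness of bipartite minimum maximal matching in~\cite{DMM}, where there are no preferences.

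\end{document}
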